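\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}

\newcommand{\DefEmph}[1]{\textbf{\textit{#1}}}
\newcommand{\depth}{\mathsf{depth}}
\newcommand{\stem}{\mathsf{stem}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\step}{\mathsf{step}}
\newcommand{\age}{\mathsf{age}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}

\title{Finite colourings of automatic graphs}
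\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An automatic graph has words as vertices and an edge relation recognised by a
synchronous finite automaton. Its first-order theory is decidable, but it was
recently shown that the existence of a colouring with finitely many colours is
not. That work left open whether finite colourability is $\Sigma^0_2$-complete,
and whether every automatic graph of bounded degree has a finite colouring whose
classes are regular languages. We answer both questions affirmatively. Using
automatic functions that shorten a word to a proper prefix, we show that every
automatic graph of degree at most $d$ has a regular colouring with $d+1$ colours,
which can be computed. Consequently, any two disjoint automatic relations of
bounded degree are separated by a recognisable relation. We then introduce
\textbf{conveyor graphs}, whose chromatic number is controlled by how often a
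computation can return to a checkpoint, and use them to prove
$\Sigma^0_2$-completeness even for triangle-free graphs with finite components.
\end{abstract}

\tableofcontents

\paragraph*{Conventions}
Alphabets and words are finite. We write $\varepsilon$ for the empty word and
$x\wedge y$ for the longest common prefix of $x$ and $y$. A graph is given by an
irreflexive relation $\to$ on its vertices, and two vertices are \emph{adjacent}
when they are related in either direction. Degrees, distances, cycles and
components all refer to adjacency. Colourings are proper, and $\chi(G)$ is the
chromatic number of $G$. We put $\exp_0(r)=r$ and
$\exp_{i+1}(r)=2^{\exp_i(r)}$.

\section{Introduction}

\subsection{Automatic graphs}

A relation on words is \emph{automatic} when a finite automaton recognises it by
reading its arguments in parallel, one letter of each at a time. An
\emph{automatic graph} has a regular set of vertices and an automatic edge
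relation. Examples include the infinite grid, the infinite binary tree, and the
configuration graph of any Turing machine.

Every set that is first-order definable in an automatic graph is a regular
language, and an automaton for it can be computed from the
definition~\cite{KN,BG}. This principle does not cover colourability, which
asserts that certain sets of vertices exist without defining them.

\subsection{Two questions about finite colourings}

We may allow the colour classes to be arbitrary sets, and ask whether $\chi(G)$
is finite. Or we may ask for a \emph{regular colouring}: one with finitely many
classes, each a regular language. Barcel\'o, Figueira and Morvan~\cite{BFM}
showed that the second problem is equivalent to deciding whether two automatic
relations can be separated by a recognisable one.

The recent paper~\cite{U} proves that finite colourability is undecidable. Its
list of open problems includes the following two.

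\begin{question}\label{q:degree}
Does every automatic graph of bounded degree have a regular colouring? Is
regular colourability at least decidable for such graphs?
\end{question}

\begin{question}\label{q:sigma}
Is finite colourability of automatic graphs $\Sigma^0_2$-complete?
\end{question}

We settle both. The two proofs are independent of each other, and the next two
subsections describe the obstacle that each has to overcome.

\subsection{Breaking symmetry with truncations}

A graph of degree at most $d$ can be coloured greedily with $d+1$ colours. The
greedy colour of a word may, however, depend on an unbounded chain of earlier
choices, and there is no reason for a finite automaton to be able to follow it.

An automaton \emph{can} find the position at which a word $x$ first differs from
its $i$th neighbour. It cannot report this position as a colour, as there are
infinitely many positions. Nor is it enough to report the position modulo a
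constant, since the positions reported by adjacent words can be arbitrarily far
apart.

Instead, we compare the different positions of this kind within a single word.
The jump from a later one to an earlier one is determined by the prefix before
the later one, together with a bounded amount of information about the remaining
suffix. It is therefore performed by one of finitely many \emph{truncations}:
automatic functions that shorten a word to a proper prefix. Although reachability
in automatic graphs is undecidable, a finite automaton can count modulo two how
many times a truncation can be iterated. These parities supply the colours.

\begin{theorem*}[See Theorem~\ref{thm:degree}]
Every automatic graph of degree at most $d$ has a regular colouring with $d+1$
colours, and automata for its classes can be computed.
\end{theorem*}

\subsection{Counting checkpoints with conveyor graphs}

For the graphs used in~\cite{U}, finite colourability is equivalent to
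$2$-colourability. As is pointed out there, Question~\ref{q:sigma} requires graphs
whose chromatic number is finite but cannot be bounded in advance. We want the
chromatic number to be infinite exactly when a given machine signals infinitely
often. Signals may be separated by very long computations, whereas an edge can
check only a local step.

Our vertices are lists of configurations. An edge advances every configuration
in the list by one step and may insert new ones, but only at designated
\emph{checkpoints}. If no run passes more than $N$ checkpoints, then $2(N+1)$
colours suffice. In the other direction, $k$ checkpoints at equal distances $L$
force a number of colours that is roughly the $(L-1)$-fold logarithm of $k$.

We therefore arrange that a signal at time $n$ permits a tower-sized number of
checkpoints at distance $n$. This number has to be bounded over \emph{all} runs,
including those that begin in configurations the machine would never reach. A
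clock that checks its own size provides the bound.

\begin{theorem*}[See Theorem~\ref{thm:sigma}]
Deciding whether an automatic graph has finite chromatic number is
$\Sigma^0_2$-complete. Hardness holds already for triangle-free graphs whose
components are all finite.
\end{theorem*}

\subsection{Discussion of related work}

\subsubsection{Decision problems for automatic graphs}

The closest earlier works are~\cite{BFM,U}. Besides the equivalence with
separability, \cite{BFM} proves that regular $k$-colourability is undecidable for
each fixed $k\ge2$. Our proofs do not use the results of either paper, and we do
not address their question about the size of cliques. Kuske and Lohrey determined
the degrees of undecidability of several other problems on automatic
graphs~\cite{KL10}, and studied the first-order theories of automatic structures
of bounded degree~\cite{KL11}.

\subsubsection{Distributed and descriptive colouring}

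Labelling a vertex by the first position at which its name differs from that of
a neighbour, together with the symbol found there, is the deterministic coin
tossing of Cole and Vishkin~\cite{CV}. They iterate this step a number of times
that grows with the length of the names. Our parities of truncation depth take
the place of that iteration. The final reduction to $d+1$ colours, one class at a
time, is standard; see Goldberg, Plotkin and Shannon~\cite{GPS}.

Theorem~\ref{thm:degree} is the analogue for regular languages of the theorem of
Kechris, Solecki and Todorcevic~\cite{KST} that a Borel graph of degree at most
$d$ has a Borel colouring with $d+1$ colours. Their argument takes countable
unions, which do not preserve regularity. Bernshteyn~\cite{Ber} develops the
general connection between distributed and descriptive colouring.

\subsubsection{Shift graphs and arbitrary initial configurations}

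Our lower bound uses the shift graphs of Erd\H{o}s and Hajnal~\cite{EH}, through
the classical argument recalled in Lemma~\ref{lem:shift}; see also Harner and
Entringer~\cite{HE}. The need to control a machine started in an arbitrary
configuration is familiar from Hooper's work on the immortality
problem~\cite{Hoo}. Our clock follows his principle that an unbounded search must
be interruptible, although it is a much simpler device.

\subsection{The structure of this paper}

Section~\ref{sec:background} collects the standard facts that we need.
Section~\ref{sec:truncations} develops truncations, answers
Question~\ref{q:degree}, and gives applications to separability.
Section~\ref{sec:conveyors} defines conveyor graphs and bounds their chromatic
numbers from both sides. In Section~\ref{sec:sigma} we associate a conveyor to
each Turing machine and answer Question~\ref{q:sigma}.

\section{Automatic graphs and colourings}\label{sec:background}

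\subsection{Automatic relations}

Let $\bot$ be a symbol outside the alphabet $\Sigma$. The \emph{convolution}
$x_1\otimes\dots\otimes x_k$ of words over $\Sigma$ is the word over
$(\Sigma\cup\{\bot\})^k$ of length $\max_i|x_i|$ whose $i$th track is $x_i$,
padded on the right with $\bot$.

\begin{definition}[Automatic relations and graphs]
A relation $R\subseteq(\Sigma^*)^k$ is \DefEmph{automatic} when the convolutions
of its elements form a regular language. A partial function is automatic when its
graph is. An \DefEmph{automatic graph} consists of a regular language $V$ and an
irreflexive automatic relation ${\to}\subseteq V\times V$. As an input to an
algorithm, it is given by automata for these two sets.
\end{definition}

\begin{proposition}[First-order closure~\cite{KN,BG}]\label{prop:fo}
A relation that is first-order definable from automatic relations is automatic.
An automaton for it can be computed from the formula and automata for the given
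relations.
\end{proposition}

The prefix order is automatic, and hence so is the function $\wedge$. For each
fixed word $s$, the function $u\mapsto us$ is automatic. We use these facts and
Proposition~\ref{prop:fo} freely.

\subsection{Regular colourings}

\begin{definition}[Regular colouring]
A colouring of an automatic graph is \DefEmph{regular} when it has finitely many
colour classes and each is a regular language.
\end{definition}

\begin{lemma}[Colour reduction]\label{lem:reduce}
Let $G$ be an automatic graph of degree at most $d$. From a regular colouring of
$G$ one can compute a regular colouring with colours $0,\dots,d$ in which the
class of $0$ is a maximal independent set.
\end{lemma}

\begin{proof}
Let $V_1,\dots,V_m$ be the given classes. For $t=1,\dots,m$ in turn, give each
$x\in V_t$ the least number not already given to a neighbour of $x$ in
$V_1\cup\dots\cup V_{t-1}$. This number is at most $d$. The result is a colouring
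because each $V_t$ is independent, and every vertex of nonzero colour has a
neighbour of colour $0$. The sets produced at each of the $m$ stages are
first-order definable from the earlier ones, so they are effectively regular.
\end{proof}

\subsection{Shift graphs}

\begin{definition}[Shift graph]
For $L,k\ge1$, the \DefEmph{shift graph} $\Sh_L(k)$ has as vertices the strictly
increasing $L$-tuples from $\{1,\dots,k\}$. It has an edge
\[
  (a_1,\dots,a_L)\to(a_2,\dots,a_{L+1})
\]
whenever $a_1<\dots<a_{L+1}$.
\end{definition}

\begin{lemma}[Colouring shift graphs~\cite{EH,HE}]\label{lem:shift}
If $\Sh_L(k)$ has a colouring with $r$ colours, then $k\le\exp_{L-1}(r)$.
\end{lemma}

\begin{proof}
The graph $\Sh_1(k)$ is complete. Let $L\ge2$, and let $\gamma$ be an
$r$-colouring of $\Sh_L(k)$. Label each increasing $(L-1)$-tuple by the set of
colours of its increasing extensions on the right. If $a_1<\dots<a_L$, then
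$\gamma(a_1,\dots,a_L)$ belongs to the label of $(a_1,\dots,a_{L-1})$. It does not
belong to the label of $(a_2,\dots,a_L)$, because $\gamma$ is a colouring. The
labels therefore colour $\Sh_{L-1}(k)$ with $2^r$ colours, and we conclude by
induction.
\end{proof}

\section{Truncations and regular colourings}\label{sec:truncations}

\subsection{Truncations and their depth}

\begin{definition}[Truncation]
A \DefEmph{truncation} is an automatic partial function $J$ on $\Sigma^*$ such
that $J(u)$, when defined, is a proper prefix of $u$. The \DefEmph{depth}
$\depth_J(u)$ is the largest $t\ge0$ for which $J^t(u)$ is defined.
\end{definition}

Thus $\depth_J(u)=\depth_J(J(u))+1$ when $J(u)$ is defined, and $\depth_J(u)=0$
otherwise.

\begin{lemma}[Parity of depth]\label{lem:parity}
For every truncation $J$, the set of words of even depth is effectively regular.
\end{lemma}

\begin{proof}
Let $(Q,q_0,\delta,F)$ be a complete deterministic automaton accepting exactly the
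words $u\otimes J(u)$. For $u\in\Sigma^*$, put
\begin{align*}
  \pi(u)&=\depth_J(u)\bmod 2,\\
  q(u)&=\delta(q_0,u\otimes u),\\
  Z(u)&=\{\,(\delta(q_0,u\otimes v),\pi(v)) : v\text{ is a proper prefix of }u\,\}
       \subseteq Q\times\{0,1\}.
\end{align*}

The set $Z(u)$ determines $\pi(u)$. Indeed, $\delta(q_0,u\otimes v)$ is accepting
exactly when $v=J(u)$. So if $Z(u)$ contains a pair $(q,b)$ with $q\in F$, then
$b=\pi(J(u))$ and $\pi(u)=1-b$. Otherwise $J(u)$ is undefined and $\pi(u)=0$.

For a letter $a$, the proper prefixes of $ua$ are the prefixes $v$ of $u$, and for
these we have $ua\otimes v=(u\otimes v)(a,\bot)$. Hence
\begin{align*}
  q(ua)&=\delta(q(u),(a,a)),\\
  Z(ua)&=\{\,(\delta(q,(a,\bot)),b) : (q,b)\in Z(u)\cup\{(q(u),\pi(u))\}\,\}.
\end{align*}
The pair $(q(u),Z(u))$ is therefore computed by a deterministic finite automaton
with initial state $(q_0,\varnothing)$, and $\pi(u)$ can be read off its state.
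\end{proof}

The next lemma says that a jump between two definable prefixes of a word depends
on the rest of the word in only finitely many ways.

\begin{lemma}[Finitely many truncations suffice]\label{lem:finite}
Let $g$ and $h$ be automatic partial functions with the same domain $D$. Suppose
that for each $y\in D$, the word $g(y)$ is a prefix of $y$ and $h(y)$ is a proper
prefix of $g(y)$. Then one can compute a finite set $\cJ$ of truncations such that
for every $y\in D$ there is $J\in\cJ$ with
\[
  h(y)=J(g(y)).
\]
\end{lemma}

\begin{proof}
For each word $s$, define
\[
  J_s=\{\,(u,v) : us\in D,\ g(us)=u,\ h(us)=v\,\}.
\]
This relation is automatic, and it is a partial function because $h$ is. If
$(u,v)\in J_s$, then $v$ is a proper prefix of $u$, so $J_s$ is a truncation. For
$y\in D$, writing $y=g(y)s$ gives $h(y)=J_s(g(y))$.

It remains to see that only finitely many of the $J_s$ are distinct. Take a
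complete deterministic automaton accepting exactly the words
$y\otimes g(y)\otimes h(y)$. When $v$ is a prefix of $u$, we have
\[
  us\otimes u\otimes v=(u\otimes u\otimes v)\,(s\otimes\varepsilon\otimes\varepsilon).
\]
Thus $J_s$ depends only on the transformation of states induced by
$s\otimes\varepsilon\otimes\varepsilon$. These transformations form a finite
monoid, generated by those of the letters $(a,\bot,\bot)$. We can compute a word
$s$ representing each of its elements.
\end{proof}

\subsection{Graphs with boundedly many stems}

Our construction needs less than a bound on the degree. It is enough to bound the
number of places at which a word branches away from its neighbours.

\begin{definition}[Stems of a vertex]
Let $x$ be a vertex of an automatic graph. A \DefEmph{stem} of $x$ is a word
$x\wedge y$ with $y$ adjacent to $x$. The stems of $x$ are prefixes of $x$, and we
list them by increasing length as $\stem_1(x),\stem_2(x),\dots$. When
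$\stem_i(x)$ is defined, $\nxt_i(x)$ denotes the letter following it in $x$, or
$\bot$ if $\stem_i(x)=x$.
\end{definition}

For each fixed $i$, the partial function $\stem_i$ is first-order definable from
adjacency and the prefix order, so it is automatic. Likewise, each fibre of
$\nxt_i$ is regular.

\begin{proposition}[Colouring by stems]\label{prop:stems}
Let $G$ be an automatic graph in which every vertex has at most $k$ stems. Then
$G$ has a regular colouring, which can be computed from $G$ and $k$.
\end{proposition}

\begin{proof}
For each pair $1\le i<j\le k$, apply Lemma~\ref{lem:finite} with $g=\stem_j$ and
with $h$ the restriction of $\stem_i$ to the domain of $\stem_j$. Let $\cJ$ be the
union of the resulting finite sets of truncations. For $1\le i\le k$, put
\[
  \gamma_i(x)=\Bigl(\nxt_i(x),\ \bigl(\depth_J(\stem_i(x))\bmod2\bigr)_{J\in\cJ}\Bigr)
\]
when $\stem_i(x)$ is defined, and $\gamma_i(x)=*$ otherwise. The function
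$\gamma=(\gamma_1,\dots,\gamma_k)$ takes finitely many values. Its fibres are
effectively regular by Lemma~\ref{lem:parity} and Proposition~\ref{prop:fo}.

Let $x$ and $y$ be adjacent. The word $x\wedge y$ is a stem of both, say
\[
  x\wedge y=\stem_i(x)=\stem_j(y),
\]
and by symmetry we may assume $i\le j$. We show that
$\gamma_i(x)\ne\gamma_i(y)$.

\begin{enumerate}
\item Suppose $i=j$. Then $\nxt_i(x)$ and $\nxt_i(y)$ are the symbols following
the longest common prefix of the distinct words $x$ and $y$, so they differ.

\item Suppose $i<j$. Then $\stem_i(y)$ is defined, and some $J\in\cJ$ satisfies
\[
  \stem_i(y)=J(\stem_j(y))=J(\stem_i(x)).
\]
Hence $\depth_J(\stem_i(x))=\depth_J(\stem_i(y))+1$, and the two parities
differ.\qedhere
\end{enumerate}
\end{proof}

\subsection{Graphs and relations of bounded degree}

\begin{theorem}[Regular colourings in bounded degree]\label{thm:degree}
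Every automatic graph of degree at most $d$ has a regular colouring with $d+1$
colours, and a regular maximal independent set. Both can be computed from the
graph and $d$.
\end{theorem}

\begin{proof}
A vertex has no more stems than neighbours. Apply Proposition~\ref{prop:stems}
and then Lemma~\ref{lem:reduce}.
\end{proof}

This answers both parts of Question~\ref{q:degree}: on graphs of bounded degree,
the regular colourability problem has no negative instances. The complete graph
on $d+1$ vertices shows that the number of colours is optimal.

\begin{corollary}[Distance colourings]\label{cor:distance}
Let $G$ be an automatic graph of bounded degree, and let $r\ge1$. Then $G$ has a
regular colouring in which distinct vertices at distance at most $r$ have
different colours.
\end{corollary}

\begin{proof}
Joining all such pairs of vertices gives an automatic graph of bounded degree.
\end{proof}

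A binary relation is \emph{recognisable} when it is a finite union of products
$A\times B$ of regular languages. It has \emph{bounded degree} when there is a
uniform bound on the number of successors and the number of predecessors of a
word.

\begin{corollary}[Separation in bounded degree]\label{cor:separation}
Let $R_1$ and $R_2$ be disjoint automatic binary relations of bounded degree. Then
there is a recognisable relation $S$ with $R_1\subseteq S$ and
$S\cap R_2=\varnothing$.
\end{corollary}

\begin{proof}
Consider the graph on $\Sigma^*$ whose edges are the pairs of distinct words in
$R_1\cup R_2$. Let $B_1,\dots,B_m$ be the classes of a colouring given by
Corollary~\ref{cor:distance} with $r=2$. Let $A_i$ be the regular set of words
that have an $R_1$-successor in $B_i$, and put $S=\bigcup_iA_i\times B_i$. Clearly
$R_1\subseteq S$.

Suppose that $(x,z)\in R_2\cap(A_i\times B_i)$, and choose $y\in B_i$ with
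$(x,y)\in R_1$. The words $y$ and $z$ have the same colour and are at distance at
most $2$, so $y=z$. This contradicts the disjointness of $R_1$ and $R_2$.
\end{proof}

The following example shows that a bound on the number of successors alone is not
enough, even when every vertex has finite degree.

\begin{example}[A forest with no regular colouring]
For a word $x\in\{0,1\}^*$ containing a $1$, let $f(x)$ be obtained by changing
the first, third, fifth, \dots\ occurrences of $1$ to $0$. The function $f$ is
automatic, preserves length, and decreases the number of ones. The edges
$x\to f(x)$ therefore form an automatic forest with finite components.

A regular colouring would factor through a homomorphism $\mu$ from $\{0,1\}^*$ to
a finite monoid. Choose $N\ge2$ such that $m^{N-1}=m^{2N-1}$, and hence
$m^N=m^{2N}$, for every element $m$ of this monoid. Then the adjacent words
\[
  x=(0^{N-1}1)^{2N}\qquad\text{and}\qquad f(x)=(0^{2N-1}1)^{N}
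\]
have the same image under $\mu$, a contradiction.
\end{example}

\section{Conveyor graphs}\label{sec:conveyors}

From now on, colour classes may be arbitrary sets.

\subsection{Conveyors and their graphs}

\begin{definition}[Conveyor]\label{def:conveyor}
A \DefEmph{conveyor} $\cC$ consists of a regular language $C$ of nonempty words
called \emph{configurations}, a regular subset $B\subseteq C$ of
\emph{checkpoints}, a length-preserving automatic partial function $\step$ from
$C$ to $C$, and a function $\age\colon C\to\mathbb N$. These must satisfy the
following conditions for all $c\in C$:
\begin{enumerate}
\item $\step^t(c)$ is undefined for some $t$;
\item if $c\in B$, then $\age(c)=0$;
\item if $\step(c)$ is defined and is not in $B$, then
$\age(\step(c))=\age(c)+1$.
\end{enumerate}
The number of checkpoints \emph{ahead} of $c$ is
\[
  \beta(c)=\bigl|\{\,t\ge1 : \step^t(c)\text{ is defined and lies in }B\,\}\bigr|.
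\]
\end{definition}

\begin{construction}[The graph of a conveyor]
Let $\cC$ be a conveyor, and let $\square$ and $\#$ be new letters. A
\emph{block} is either a configuration or a \emph{blank} $\square^\ell$ with
$\ell\ge1$. The vertices of the \DefEmph{conveyor graph} $G(\cC)$ are the words
\[
  b_1\#\,b_2\#\cdots b_m\#
\]
in which every $b_i$ is a block and at least one is a configuration. There is an
edge
\[
  b_1\#\cdots b_m\#\ \to\ b'_1\#\cdots b'_m\#
\]
when, for every $i$, we have $|b_i|=|b'_i|$ and one of the following holds:
\begin{enumerate}
\item $b_i$ is a configuration and $b_i'=\step(b_i)$;
\item $b_i$ is a blank and $b_i'$ is a blank or a checkpoint.
\end{enumerate}
\end{construction}

\begin{observation}\label{obs:basic}
The graph $G(\cC)$ is effectively automatic, has finite components, and contains
no triangle.
\end{observation}

\begin{proof}
The convolutions of the permitted pairs $(b_i,b'_i)$ form a regular language $P$.
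The edges are described by $(P\,(\#,\#))^+$, restricted to pairs of vertices. Edges
preserve length, so the components are finite.

Let $c$ be a configuration occurring in a vertex $x$. A loop at $x$ would give
$\step(c)=c$. A triangle can be labelled either as $x\to y\to z\to x$, giving
$\step^3(c)=c$, or as $x\to y\to z$ with $x\to z$, giving $\step^2(c)=\step(c)$.
Each of these contradicts condition~(1) of Definition~\ref{def:conveyor}.
\end{proof}

\subsection{Colourings from bounds on checkpoints}

\begin{lemma}[Upper bound]\label{lem:upper}
If $\beta(c)\le N$ for every configuration $c$, then
$\chi(G(\cC))\le2(N+1)$.
\end{lemma}

\begin{proof}
For a vertex $x$, let $\beta(x)$ be the least value of $\beta$ on the
configurations occurring in $x$. Let $\age(x)$ be the greatest age among those
that attain this value. We colour $x$ by the pair
\[
  (\beta(x),\ \age(x)\bmod2).
\]

Consider an edge $x\to y$. For each configuration $c$ of $x$, the configuration
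$\step(c)$ occurs in $y$. Moreover, $\beta(\step(c))$ equals $\beta(c)-1$ if
$\step(c)\in B$, and equals $\beta(c)$ otherwise. If $\beta(x)\ne\beta(y)$, there
is nothing to prove, so suppose that both equal $m$.

If $c$ occurs in $x$ and $\beta(c)=m$, then $\step(c)\notin B$, since otherwise
$\beta(y)<m$. Thus $\step(c)$ has $m$ checkpoints ahead and has age $\age(c)+1$.
Any other configuration of $y$ with $m$ checkpoints ahead either replaces a blank
or is the successor of a configuration with $m+1$ checkpoints ahead. In both cases
it is a checkpoint, so its age is $0$. It follows that $\age(y)=\age(x)+1$, and
the two colours differ.
\end{proof}

\subsection{Shift graphs from evenly spaced checkpoints}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $L,k\ge1$ and $T=(k+1)L$. Suppose that $c_0,\dots,c_T$ are configurations with
$c_{t+1}=\step(c_t)$ for $t<T$, and that $c_t\in B$ whenever $L$ divides $t$. If
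$G(\cC)$ has a colouring with $r$ colours, then so does $\Sh_L(k)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an $r$-colouring of $G(\cC)$. All the $c_t$ have the same length
$\ell$. We first make the colour of a vertex independent of where its
configurations are placed.

Fix a large integer $m$. Let $X=\{t_1<\dots<t_p\}$ be a nonempty subset of
$\{0,\dots,T\}$, and let $I=\{i_1<\dots<i_p\}$ be a subset of $\{1,\dots,m\}$ of
the same size. Write $x(X,I)$ for the vertex with $m$ blocks of length $\ell$ that
has $c_{t_j}$ in block $i_j$ and blanks elsewhere. Label each $p$-element set $I$
by the list of colours $\gamma(x(X,I))$, as $X$ ranges over the $p$-element subsets
of $\{0,\dots,T\}$.

The number of possible labels is bounded independently of $m$. We apply the finite
Ramsey theorem~\cite{Ram} successively for $p=1,\dots,T+1$. If $m$ is large enough,
this gives a set $H\subseteq\{1,\dots,m\}$ of size $T+1$ such that, for each $X$,
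the colour $\gamma(x(X,I))$ is the same for all $I\subseteq H$ of size $|X|$. Call
this colour $\gamma^*(X)$.

We claim that for nonempty $X,Y\subseteq\{0,\dots,T\}$,
\begin{equation}\label{eq:sets}
  X+1\subseteq Y\ \text{ and }\ Y\setminus(X+1)\subseteq L\mathbb Z
  \quad\Longrightarrow\quad \gamma^*(X)\ne\gamma^*(Y).
\end{equation}
Choose a strictly increasing map $\iota\colon Y\to H$, and compare the vertices
$x(X,\iota(X+1))$ and $x(Y,\iota(Y))$. For $t\in X$, block $\iota(t+1)$ holds $c_t$
in the first and $c_{t+1}$ in the second. Every other block is blank in the first,
and is a blank or a checkpoint in the second. So there is an edge from the first
vertex to the second, which proves~\eqref{eq:sets}.

Now associate to each vertex $a=(a_1,\dots,a_L)$ of $\Sh_L(k)$ the set
\[
  X(a)=\{\,jL+s : 0\le s<L,\ 0\le j\le a_{L-s}\,\}\subseteq\{0,\dots,T-1\}.
\]
Let $a'=(a_2,\dots,a_{L+1})$, where $a_L<a_{L+1}\le k$. Then
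\begin{align*}
  X(a)+1&=\{\,jL+s : 1\le s<L,\ 0\le j\le a_{L-s+1}\,\}\cup\{\,jL : 1\le j\le a_1+1\,\},\\
  X(a')&=\{\,jL+s : 1\le s<L,\ 0\le j\le a_{L-s+1}\,\}\cup\{\,jL : 0\le j\le a_{L+1}\,\}.
\end{align*}
Since $a_1+1\le a_{L+1}$, the pair $X(a),X(a')$ satisfies the hypothesis
of~\eqref{eq:sets}. Hence $a\mapsto\gamma^*(X(a))$ is a colouring of $\Sh_L(k)$.
\end{proof}

\section{The complexity of finite colourability}\label{sec:sigma}

\subsection{A clock that checks its own size}

Define the tower numbers by $\tau_1=1$ and $\tau_{i+1}=2^{\tau_i}$. We need a clock
that can run for a tower-sized time, but that no initial setting can make run much
longer. A single binary counter will not do, because an automaton cannot check that
it has the intended number of digits. We use a sequence of counters, each of which
measures the length of the next.

\begin{construction}[Clocks]
A \emph{register} is a nonempty binary word with exactly one marked digit. Its
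\emph{value} is the number it represents, least significant digit first. A register
\emph{wraps} when its mark is on its last digit.

A \DefEmph{clock} of height $h\ge1$ is a sequence of registers $r_1,\dots,r_h$,
written with separators, in which $r_1$ has length $1$. A \emph{tick} makes the
following changes simultaneously, keeping all lengths fixed:
\begin{enumerate}
\item every mark moves one place to the right, cyclically within its register;
\item for $i<h$, the value of $r_i$ is reset to $0$ if $r_{i+1}$ wraps before the
tick, and is increased by $1$ otherwise;
\item the value of $r_h$ is increased by $1$.
\end{enumerate}
The tick is undefined if a register whose value is to be increased consists
entirely of ones.
\end{construction}

Clocks of all heights together form a regular language. Ticking is a
length-preserving automatic partial function: an automaton can check the change of
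value and the move of the mark in one register at a time. While reading $r_i$ it
guesses whether there is a next register and whether that register wraps, and it
then verifies the guess.

\begin{lemma}[Running time of clocks]\label{lem:clock}
Let $h\ge1$.
\begin{enumerate}
\item No clock of height $h$ can tick $2\tau_{h+1}$ times in succession.
\item Some clock of height $h$ can tick $\tau_{h+1}-1$ times in succession.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell_i$ for the length of $r_i$. The value of $r_i$ cannot be increased at
$2^{\ell_i}$ consecutive ticks.

For~(1), suppose first that $\ell_i\le\tau_i$ for all $i$. Every tick increases the
value of $r_h$, so there are fewer than $2^{\tau_h}=\tau_{h+1}$ ticks.

Otherwise, since $\ell_1=\tau_1$, there is $i<h$ with $\ell_i\le\tau_i$ and
$\ell_{i+1}>\tau_{i+1}$. Suppose the clock ticks $2\tau_{i+1}$ times. Then there are
$\tau_{i+1}$ consecutive ticks at which $r_{i+1}$ does not wrap. Indeed, if it wraps
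at one of the first $\tau_{i+1}$ ticks, then it does not wrap at any of the next
$\tau_{i+1}$, because wraps are $\ell_{i+1}$ ticks apart. The value of $r_i$ is
therefore increased at $\tau_{i+1}\ge2^{\ell_i}$ consecutive ticks, which is
impossible.

For~(2), take $\ell_i=\tau_i$, with all values $0$ and all marks on the first digit.
Number the digits from $0$. By induction on $t\le\tau_{h+1}-1$, the clock can tick
$t$ times, after which $r_h$ has value $t$ and, for $i<h$, both the value of $r_i$
and the position of the mark in $r_{i+1}$ equal $t\bmod\tau_{i+1}$. No register
overflows, since $r_i$ can hold every value below $2^{\tau_i}=\tau_{i+1}$.
\end{proof}

\subsection{The conveyor of a Turing machine}

Let $M$ be a deterministic Turing machine with one tape, infinite to the right, and
with a distinguished \emph{signal state}. It starts in the leftmost cell of an empty
tape. Put
\[
  P(M)=\{\,n\ge1 : M\text{ is in the signal state after exactly }n\text{ steps}\,\}.
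\]

\begin{observation}\label{obs:fin}
Deciding whether $P(M)$ is finite is $\Sigma^0_2$-hard under many-one reductions.
\end{observation}

\begin{proof}
The set of indices of finite computably enumerable sets is
$\Sigma^0_2$-complete~\cite[Chapter~IV]{Soa}. From an index we can compute a machine
that enumerates the corresponding set and enters the signal state once for each new
element.
\end{proof}

A \emph{snapshot} of $M$ is a nonempty word of tape symbols in which exactly one cell
also carries the head and a state. Its \emph{successor} is the snapshot of the same
length obtained by one step of $M$. The successor is undefined if $M$ halts or the
head would leave the word. The \emph{initial snapshot} of a given length has empty
cells and the head on the first cell, in the starting state.

\begin{construction}[The conveyor $\cC_M$]
A configuration of $\cC_M$ is a triple $(\kappa,j,\theta)$ consisting of
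\begin{enumerate}
\item a clock $\kappa$ of even height $2n$, where we call $n\ge1$ the \emph{period};
\item a \emph{phase} $j\in\{0,\dots,n-1\}$;
\item a snapshot $\theta$, which must be initial if $j=0$.
\end{enumerate}
It is written as the word $\kappa$ with a flag on register $r_{2j+1}$, followed by a
separator and $\theta$. The flag is carried on an extra track. The checkpoints are the
configurations of phase $0$, and the age of a configuration is its phase.

For $\step(\kappa,j,\theta)$ to be defined, $\kappa$ must tick to a clock $\kappa'$
and $\theta$ must have a successor $\theta'$. In that case, writing $\theta_0$ for the
initial snapshot of length $|\theta|$, we put
\[
  \step(\kappa,j,\theta)=
  \begin{cases}
    (\kappa',j+1,\theta') & \text{if }j<n-1,\\
    (\kappa',0,\theta_0) & \text{if }j=n-1\text{ and }\theta'\text{ is in the signal state},\\
    \text{undefined} & \text{otherwise.}
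  \end{cases}
\]
\end{construction}

The configurations and the checkpoints form regular languages. The function $\step$
preserves length and period. It is automatic, because increasing the phase moves the
flag two registers to the right, and $j=n-1$ says that the flag is on the penultimate
register. Automata for these data can be computed from $M$. Condition~(1) of
Definition~\ref{def:conveyor} follows from Lemma~\ref{lem:clock}(1), and the other two
conditions are immediate. Thus $\cC_M$ is a conveyor.

\begin{lemma}[Finitely many signals]\label{lem:few}
If $P(M)$ is finite, then $\chi(G(\cC_M))$ is finite.
\end{lemma}

\begin{proof}
Let $c$ be any configuration, and let $n$ be its period. Two consecutive checkpoints on
the run from $c$ are exactly $n$ steps apart. These steps simulate $M$ from an initial
snapshot, and the last of them checks that $M$ has reached the signal state. So if
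$n\notin P(M)$, then $\beta(c)\le1$.

If $n\in P(M)$, then $\beta(c)<2\tau_{2n+1}$ by Lemma~\ref{lem:clock}(1). As $P(M)$ is
finite, $\beta$ is bounded, and Lemma~\ref{lem:upper} applies.
\end{proof}

\begin{lemma}[The effect of one signal]\label{lem:many}
If $n\in P(M)$, then $\chi(G(\cC_M))\ge\tau_{n+1}$.
\end{lemma}

\begin{proof}
Let $c_0$ consist of the clock of height $2n$ from Lemma~\ref{lem:clock}(2), the phase
$0$, and the initial snapshot of length $n+1$. This snapshot has room for the first $n$
steps of $M$, after which $M$ signals. Hence $c_t=\step^t(c_0)$ is defined for all
$t\le\tau_{2n+1}-1$, and is a checkpoint whenever $n$ divides $t$.

Put $k=\tau_{2n}$. Since $k\ge2n$, we have
\[
  (k+1)n\le\frac{k(k+1)}2\le2^k-1=\tau_{2n+1}-1.
\]
Lemma~\ref{lem:lower} therefore applies with $L=n$. If $G(\cC_M)$ has a colouring with
$r$ colours, then so does $\Sh_n(k)$, and Lemma~\ref{lem:shift} gives
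\[
  \exp_{n-1}(r)\ge\tau_{2n}=\exp_{n-1}(\tau_{n+1}).
\]
Thus $r\ge\tau_{n+1}$.
\end{proof}

\subsection{Completeness of finite colourability}

\begin{theorem}[Complexity of finite colourability]\label{thm:sigma}
Deciding whether an automatic graph has finite chromatic number is
$\Sigma^0_2$-complete under many-one reductions. Hardness holds already for
triangle-free graphs whose components are all finite.
\end{theorem}

\begin{proof}
By the de Bruijn--Erd\H{o}s theorem~\cite{dBE}, a graph is $r$-colourable exactly when
all its finite subgraphs are. So $\chi(G)$ is finite if and only if there exists $r$
such that, for every $m$, the subgraph induced on the words of length at most $m$ is
$r$-colourable. The last condition is decidable given $G$, $r$ and $m$, so the problem
is in $\Sigma^0_2$.

For hardness, send a machine $M$ to the graph $G(\cC_M)$. By
Observation~\ref{obs:basic}, this map is computable and its values are triangle-free
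with finite components. If $P(M)$ is finite, the chromatic number is finite by
Lemma~\ref{lem:few}. If $P(M)$ is infinite, it is infinite by Lemma~\ref{lem:many}.
Observation~\ref{obs:fin} completes the proof.
\end{proof}

\begin{corollary}[No computable bound]
No computable function of the presentation of an automatic graph bounds its chromatic
number whenever that number is finite.
\end{corollary}

\begin{proof}
Such a bound would remove the quantifier over $r$ in the preceding proof, and so place
finite colourability in $\Pi^0_1$.
\end{proof}

\end{document}
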